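\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Od}{\mathcal{O}_{\mathrm{diag}}}
\newcommand{\pt}{\mathbf{p}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title[Autoequivalences of Bielliptic Surfaces]{Autoequivalences of
  Bielliptic Surfaces without Moduli Spaces}
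\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Potter's description of the autoequivalence
  group of the derived category of a complex bielliptic surface. All the
  non-standard functors needed descend from twists by line bundles on
  elliptic curves. The argument also corrects the index in Potter's
  theorem for certain surfaces with isogenous factors.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective variety $X$, write $D(X)$ for its bounded
derived category of coherent sheaves and $\Aut D(X)$ for the group of
isomorphism classes of exact $\C$-linear autoequivalences. Automorphisms,
line bundles and shifts give the subgroup
$(\Aut X\ltimes\Pic X)\times\Z$ of \emph{standard} autoequivalences. This
is the whole group if $\omega_X$ or its dual is ample \cite{BO}. Larger
groups have been computed for abelian varieties \cite{Orlov}, for K3
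surfaces of Picard rank one \cite{BB} and for many elliptic surfaces
\cite{Uehara}.

Potter \cite{Potter} treated bielliptic surfaces. His autoequivalences
come from fine moduli spaces of stable sheaves, which are identified with
the surface by the classification of Fourier--Mukai partners \cite{BM1}.
He also uses the lifting of equivalences to the canonical cover
\cite{BM2} and Sosna's theorem that their kernels are shifted sheaves
\cite{Sosna}. Tochitani \cite{Toch} has since found generators for all
bielliptic surfaces in any characteristic, and has described the
numerical action as a tensor product of two congruence subgroups. That
work uses Bridgeland's relative moduli spaces and transforms \cite{Bri},
an identification of these spaces with the surface, and again the lifting
theorem. We give a proof over $\C$ which needs none of these results.

Let $S=(A\times B)/G$ be a bielliptic surface, let $\pi\colon\tS\to S$ be
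its canonical cover, and put $n=\deg\pi$ and $k=|G|/n$. The letters $A$
and $B$ also stand for the fibre classes of the two elliptic fibrations.
The group $\Aut D(S)$ acts on the numerical Grothendieck group
$N(S)=\Z\oplus\Num(S)\oplus\Z$ by $\rho(\Phi)[E]=[\Phi(E)]$. Consider the
subgroups
\[
  \Delta=\pi_*N(\tS)
  \quad\supset\quad
  \Delta_0=n\Z\oplus(\Z A+\Z B)\oplus\Z ,
\]
and let $O_\Delta(N(S))$ be the group of isometries of the Euler form
which preserve $\Delta$. We call $S$ \emph{balanced} if $\Delta$ contains
both or neither of $(0,A/k,0)$ and $(0,B/k,0)$. Let $\Pic^\tau S$ be the
group of numerically trivial line bundles, which is written $\Pic^0S$ in
\cite{Potter}.

\begin{theorem}\label{thm:main}
  For every bielliptic surface $S$ the sequence
  \[
    1\longrightarrow(\Aut S\ltimes\Pic^\tau S)\times\Z
    \longrightarrow\Aut D(S)\xrightarrow{\ \rho\ }O_\Delta(N(S))
  \]
  is exact, where $\Z$ is the group of even shifts. If $S$ is balanced,
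  then the image of $\rho$ has index $4$ for types $2$ and $4$, and
  index $2$ for the other types. With $\Delta_0$ in place of $\Delta$,
  both assertions hold for every $S$.
\end{theorem}

In \cite[Theorem 1.1]{Potter} the index in $O_\Delta(N(S))$ is stated
with no hypothesis on $S$. In that generality it is incorrect, and
Theorem~\ref{thm:main} covers exactly the surfaces for which it is true.

\begin{proposition}\label{prop:unbalanced}
  If $k=1$, or if $A$ and $B$ are not isogenous, then $S$ is balanced.
  There are bielliptic surfaces which are not balanced, and for each of
  them the image of $\rho$ has index $6$ or $8$ in $O_\Delta(N(S))$.
\end{proposition}

The proof rests on one observation. The product of the spherical twists
by the line bundles in a $G$-orbit on $A$ or $B$ has a canonically
$G$-linearised kernel, so it descends to $S$. Two such functors, or three
in type $7$, already give the whole group. Let
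$\Gamma_0(m)\subset\SL_2(\Z)$ consist of the matrices whose lower left
entry is divisible by $m$.

\begin{theorem}\label{thm:generators}
  The standard autoequivalences and the descended twists $\Phi_A$ and
  $\Phi_B$ of Example~\ref{ex:twists}, together with $\Phi_A'$ in type
  $7$, generate $\Aut D(S)$. The image of $\rho$ is
  $(\Gamma_0(n)\times\Gamma_0(k))/\{\pm(I,I)\}$.
\end{theorem}

This description of the image is Tochitani's. Descent of linearised
kernels is due to Ploog \cite{Ploog}. Nuer, Tajakka and Tirabassi
\cite{NTT} descend suitable powers of transforms on two elliptic factors
to a twisted bielliptic surface, and obtain a dense orbit of isotropic
lines. Reduction of Chern characters by a Euclidean algorithm, using
relative transforms, appears in \cite[\S4]{Potter} and
\cite[\S10]{Nuer}; see also the erratum to \cite{BM1}. Our final count of
cosets follows Potter. The effect of isogenies on pushforward from the
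canonical cover is studied, for Brauer groups, in \cite{BFTV}.

Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:proof} proves the two theorems.
Section~\ref{sec:isogenous}, which they do not depend on, proves
Proposition~\ref{prop:unbalanced}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bielliptic surfaces}

Let $A$ and $B$ be elliptic curves and $G$ a finite group of translations
of $A$ which acts faithfully on $B$ with $B/G\cong\mathbb{P}^1$. The
quotient $q\colon A\times B\to S=(A\times B)/G$ is a bielliptic surface.
Let $H\subset G$ be the subgroup acting on $B$ by translations, and put
$k=|H|$ and $n=[G:H]$. The seven types of Bagnera and de Franchis
\cite[\S V.5]{BHPV}, numbered as in \cite{Potter}, have the following
invariants.
\[
\begin{array}{c|ccccccc}
  \text{Type}&1&2&3&4&5&6&7\\ \hline
  n&2&2&3&3&4&4&6\\
  k&1&2&1&3&1&2&1
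\end{array}
\]
In particular, either $k=1$, or $k$ is prime and $n$ is a power of $k$.

We have $h^1(\cO_S)=1$, and $S\to A/G$ is the Albanese map. Its fibre
class is denoted by $B$, and that of $S\to B/G$ by $A$. Thus $A^2=B^2=0$
and $A\cdot B=nk$. By Serrano \cite[Theorem 1.4]{Serrano}, the classes
\[
  e=A/n,\qquad f=B/k
\]
form a basis of $\Num(S)$. They are nef and $e\cdot f=1$, so every
effective divisor has non-negative square.

\subsection{Numerical Grothendieck group}

The Todd class of $S$ is trivial. By Riemann--Roch, the Chern character
identifies $N(S)$ with $\Z\oplus\Num(S)\oplus\Z$, with Euler form
\[
  \chi\big((r,D,s),(r',D',s')\big)=rs'+r's-D\cdot D'.
\]
Let $\pt=(0,0,1)$ be the class of a point. We write
\[
  v=(r,xe+yf,s)\quad\text{as}\quad
  M=\begin{pmatrix}s&y\\x&r\end{pmatrix},
  \quad\text{so that}\quad\chi(v,v)=2\det M .
\]
The maps $M\mapsto XMY^t$ with $X\in\Gamma_0(a)$ and $Y\in\Gamma_0(b)$
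form a group of isometries
$\Gamma_{a,b}\cong(\Gamma_0(a)\times\Gamma_0(b))/\{\pm(I,I)\}$. Put
$\Gamma=\Gamma_{n,k}$. Tensoring by a line bundle of class $D=ie+jf$ acts
by
\[
  \exp(D)\colon M\mapsto P^jM(P^i)^t,
  \qquad P=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]

The isometry group of $\Num(S)$ is $W=\{1,\iota,\sigma,\iota\sigma\}$,
where $\iota=-\mathrm{id}$ and $\sigma$ exchanges $e$ and $f$. We let $W$
act on $N(S)$ through the middle summand. An automorphism of $S$
preserves the Albanese fibration, so it fixes $f$ and acts trivially on
$N(S)$.

\begin{lemma}\label{lem:stabiliser}
  An isometry $\varphi$ of $N(S)$ fixing $\pt$ is uniquely of the form
  $\exp(D)\psi$ with $\psi\in W$. It lies in $\Gamma_{a,b}$ if and only
  if $\psi=1$.
\end{lemma}

\begin{proof}
  The class $\varphi(1,0,0)$ is isotropic of rank one, so it equals
  $(1,D,D^2/2)$ for a unique $D$. Then $\exp(-D)\varphi$ fixes $\pt$ and
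  $(1,0,0)$, and hence lies in $W$. The map $M\mapsto XMY^t$ fixes $\pt$
  exactly when $(X,Y)=\pm(P^j,P^i)$ for some $i$ and $j$.
\end{proof}

\subsection{Canonical covers}

The canonical cover is the abelian surface $\tS=(A\times B)/H$. We have
$\pi_*\cO_{\tS}=\bigoplus_{i=0}^{n-1}\omega_S^i$, with multiplication
given by a trivialisation of $\omega_S^n$. The fibres of $\tS\to B/H$ and
$\tS\to A/H$ are smooth elliptic curves. Their classes $\tA$ and $\tB$
satisfy $\pi^*A=n\tA$ and $\pi^*B=n\tB$. Hence $\pi_*\tA=A$,
$\pi_*\tB=B$, and the projection formula gives
\begin{equation}\label{eq:push}
  \pi_*Z=\frac{(Z\cdot\tB)A+(Z\cdot\tA)B}{k}
  \qquad\text{for }Z\in\Num(\tS).
\end{equation}
On $N(\tS)=\Z\oplus\Num(\tS)\oplus\Z$ we have
$\pi_*(r,Z,s)=(nr,\pi_*Z,s)$. Putting $\Lambda=\pi_*\Num(\tS)$ and
$\Lambda_0=\Z A+\Z B$, we obtain
\begin{equation}\label{eq:delta}
  \Delta=n\Z\oplus\Lambda\oplus\Z,
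  \qquad\Lambda_0\subset\Lambda\subset\tfrac1k\Lambda_0 .
\end{equation}

An object $F$ is \emph{special} if $F\otimes\omega_S\cong F$. We include
a proof of the following fact from \cite[\S2]{BM2}.

\begin{lemma}\label{lem:special}
  A coherent sheaf $F$ on $S$ is special if and only if it is the
  pushforward of a coherent sheaf on $\tS$.
\end{lemma}

\begin{proof}
  Pushforwards are special because $\pi^*\omega_S$ is trivial.
  Conversely, let $\theta\colon F\otimes\omega_S\to F$ be an isomorphism.
  Its iterate $\theta^n$ is an automorphism of $F$ commuting with
  $\theta$. It is a unit of the finite-dimensional algebra
  $\C[\theta^n]$, so it has an $n$-th root $\alpha$ there. Then
  $(\alpha^{-1}\theta)^n=1$, and $\alpha^{-1}\theta$ makes $F$ a
  $\pi_*\cO_{\tS}$-module.
\end{proof}

\subsection{Fourier--Mukai transforms}\label{sec:FM}

We quote three general results. Here $X$ is a smooth projective variety
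and $\Phi_K$ is the integral functor with kernel $K$.

\begin{enumerate}
\item[(F1)] For a line bundle $L$ on an elliptic curve, the cone of the
  evaluation map $L^\vee\boxtimes L\to\Od$ is the kernel of an
  autoequivalence $T_L$, the spherical twist. It satisfies
  $[T_LF]=[F]-\chi(L,F)[L]$. See \cite{ST} or
  \cite[Proposition 8.6]{Huy}.
\item[(F2)] Let a finite group $G$ act freely on $X$, with quotient map
  $q$. Let $K$ be a bounded complex of coherent sheaves on $X\times X$,
  linearised for the diagonal action. If $\Phi_K$ is an equivalence,
  then there is $\Phi\in\Aut D(X/G)$ with $q^*\Phi\cong\Phi_Kq^*$. This
  is \cite[Lemma 5(2),(5)]{Ploog}, since $D^G(X)=D(X/G)$.
\item[(F3)] An autoequivalence of $D(X)$ which takes the structure sheaf
  of each closed point to the structure sheaf of a closed point is
  standard \cite[Corollary 5.23]{Huy}.
\end{enumerate}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:generators}}
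\label{sec:proof}

We begin by constructing the autoequivalences. Let $\eta_A$ and $\eta_B$
be the point classes of the two curves. Since $q^*e=k\eta_B$,
$q^*f=n\eta_A$ and $q^*\pt=nk\,\eta_A\eta_B$, a class $v$ with matrix $M$
pulls back to
\begin{equation}\label{eq:kunneth}
  q^*v=\begin{pmatrix}n\eta_A&1\end{pmatrix}M
  \begin{pmatrix}k\eta_B\\1\end{pmatrix}
  \in H^{2*}(A,\Q)\otimes H^{2*}(B,\Q).
\end{equation}

\begin{proposition}\label{prop:twist}
  Let $C$ be one of the curves $A$ and $B$, and let $L_1,\dots,L_l$ be
  the distinct members of a $G$-orbit in $\Pic^j C$. There is an
  autoequivalence of $D(S)$ whose action on \eqref{eq:kunneth} is the map
  \[
    d\eta_C+r\longmapsto d\eta_C+r-l(d-jr)(j\eta_C+1)
  \]
  on $H^{2*}(C,\Q)$, tensored with the identity on the other factor.
\end{proposition}

\begin{proof}
  On $C\times C$ consider the complex, in degrees $-1$ and $0$,
  \[
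    K=\Big[\bigoplus_{i=1}^l L_i^\vee\boxtimes L_i
    \longrightarrow\Od\Big].
  \]
  For $i\ne i'$ we have $\mathbf{R}\Hom(L_i,L_{i'})=0$, so the
  convolution of two different summands vanishes. Hence $K$ is the kernel
  of $T_{L_1}\circ\dots\circ T_{L_l}$. By (F1) this is an equivalence,
  and it acts on $H^{2*}(C,\Q)$ by the stated formula.

  For $g\in G$, an isomorphism $g^*L_i\cong L_{i'}$ is unique up to a
  scalar. The scalar cancels in the induced isomorphism
  \[
    (g,g)^*(L_i^\vee\boxtimes L_i)\cong L_{i'}^\vee\boxtimes L_{i'} .
  \]
  Being independent of choices, these isomorphisms satisfy the cocycle
  condition. They commute with evaluation, so they linearise $K$. The
  exterior product of $K$ with the diagonal kernel of the other curve is
  therefore the linearised kernel of an autoequivalence of
  $D(A\times B)$. Now apply (F2) and the K\"unneth formula.
\end{proof}

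\begin{example}\label{ex:twists}
  The orbits $\{\cO_A\}$ and $\{\cO_B\}$ give autoequivalences $\Phi_A$
  and $\Phi_B$. In type $7$ we have $G\cong\Z/6$. The stabiliser of a
  line bundle of degree $3$ on $A$ is then $G\cap A[3]$, so its orbit has
  two members. This orbit gives $\Phi_A'$. In the bases $(n\eta_A,1)$ and
  $(k\eta_B,1)$, Proposition~\ref{prop:twist} reads
  \[
    \rho(\Phi_A)M=U_nM,\qquad\rho(\Phi_B)M=MU_k^t,\qquad
    \rho(\Phi_A')M=VM,
  \]
  where
  \[
    U_m=\begin{pmatrix}1&0\\-m&1\end{pmatrix},\qquad
    V=\begin{pmatrix}-5&3\\-12&7\end{pmatrix}.
  \]
\end{example}

Let $\mathcal{G}\subset\Aut D(S)$ be generated by these functors and the
standard autoequivalences.

\begin{lemma}\label{lem:euclid}
  We have $\rho(\mathcal{G})=\Gamma$.
\end{lemma}

\begin{proof}
  We need the classical fact that $\Gamma_0(m)$ is generated by $-I$, $P$
  and $U_m$ for $m\le4$, and by these and $V$ for $m=6$. Let $(a,c)^t$ be
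  the first column of a matrix in $\Gamma_0(m)$. If $c=0$, the matrix is
  $\pm P^j$. Otherwise we lower $|c|$ by left multiplications.

  Put $\lambda=ma/c$. The matrix $P$ fixes $c$ and adds $m$ to $\lambda$.
  The matrix $U_m^{\pm1}$ multiplies $c$ by $1\mp\lambda$, and for $m=6$
  the matrix $V^{\pm1}$ multiplies $c$ by $1\mp2(\lambda-3)$. So it is
  enough to arrange, by adding a multiple of $m$ to $\lambda$, that
  \[
    0<|\lambda|<2,\qquad\text{or}\qquad
    m=6\text{ and }0<|\lambda-3|<1 .
  \]
  This is clearly possible if $\lambda\notin\Z$. If $\lambda\in\Z$, then
  $c=\pm m$, so $\lambda=\pm a$ is prime to $m$ and
  $\lambda\equiv\pm1\pmod m$.
\end{proof}

\begin{lemma}\label{lem:reduce}
  Let $v\in N(S)$ be primitive and isotropic, with rank divisible by $n$.
  Then the orbit $\Gamma v$ contains either $\pt$ or a class $(0,D,s)$
  with $D\in\Z e\cup\Z f$ and $D\notin\Lambda_0$.
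\end{lemma}

\begin{proof}
  The matrix of $v$ is primitive with determinant zero, so it is $uw^t$
  for primitive columns $u,w\in\Z^2$. If $n\mid u_2$, then $\Gamma_0(n)$
  moves $u$ to $(1,0)^t$. If $k\mid w_2$, then $\Gamma_0(k)$ does the
  same for $w$. At least one of these divisibilities holds, because
  $n\mid u_2w_2$ and either $k=1$ or $n$ is a power of the prime $k$. If
  both hold, we reach $\pt$. If only one holds, we reach $(0,w_2f,w_1)$
  with $k\nmid w_2$, or $(0,u_2e,u_1)$ with $n\nmid u_2$.
\end{proof}

The next proposition rules out the second alternative for the image of a
point. Its spectral sequence argument goes back to Mukai; compare
\cite[\S2]{BM1} and \cite[\S5]{Sosna}.

\begin{proposition}\label{prop:points}
  Let $\Phi\in\Aut D(S)$.
  \begin{enumerate}
  \item The isometry $\rho(\Phi)$ preserves $\Delta$.
  \item Each $\Phi(\cO_z)$, for $z\in S$, is a shift of a special sheaf.
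  \item If $\rho(\Phi)\pt=(0,D,s)$, then $D\in\Lambda_0$.
  \item If $\rho(\Phi)\pt=\pt$, then $\Phi$ is standard.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Equivalences commute with the Serre functor. So $\Phi^{\pm1}$ takes
  a special sheaf to a complex with special cohomology sheaves. By
  Lemma~\ref{lem:special}, the classes of special sheaves generate
  $\Delta$.

  (2) For a non-zero special sheaf $F$, Serre duality gives
  \[
    \dim\Ext^1(F,F)=2\dim\Hom(F,F)-\chi(F,F).
  \]
  This number is even. It is also positive: if $F$ has rank zero, then
  $\chi(F,F)=-c_1(F)^2\le0$, and otherwise the trace
  $\Ext^1(F,F)\to H^1(\cO_S)=\C$ is surjective. Hence it is at least $2$.

  The cohomology sheaves $F^l$ of $E=\Phi(\cO_z)$ are special. The
  spectral sequence
  \[
    E_2^{i,j}=\bigoplus_l\Ext^i(F^l,F^{l+j})
    \Longrightarrow\Ext^{i+j}(E,E)
  \]
  lies in the columns $0\le i\le2$, so the column $i=1$ survives. Thus
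  \[
    \sum_l\dim\Ext^1(F^l,F^l)\le\dim\Ext^1(\cO_z,\cO_z)=2,
  \]
  and only one $F^l$ is non-zero.

  (3) By (2) and Lemma~\ref{lem:special}, $\Phi(\cO_z)$ is a shift of the
  pushforward of a torsion sheaf. So $\pm D=\pi_*Z$ for a divisor
  $Z\ge0$. As $D^2=0$, formula \eqref{eq:push} gives $Z\cdot\tA=0$ or
  $Z\cdot\tB=0$. Hence $Z$ is a sum of fibres of one of the two
  fibrations of $\tS$, and $D\in\Z A\cup\Z B$.

  (4) A sheaf of class $\pm\pt$ has length one, so by (2) we have
  $\Phi(\cO_z)\cong\cO_{z'}[m_z]$ for every $z$. Put
  $Q=\Phi^{-1}(\cO_S)$. Then $\Ext^*(Q,\cO_z)$ is one-dimensional and
  lies in degree $-m_z$. A minimal free resolution at $z$ shows that $Q$
  is a shifted line bundle near $z$. So $m_z$ is locally constant, hence
  constant, and (F3) applies to a shift of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
  Let $\Phi\in\Aut D(S)$. The class $\rho(\Phi)\pt$ is primitive and
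  isotropic, and it lies in $\Delta$ by
  Proposition~\ref{prop:points}(1). By Lemma~\ref{lem:euclid}, there is
  $\Psi\in\mathcal{G}$ such that $\rho(\Psi\Phi)\pt$ is one of the
  classes in Lemma~\ref{lem:reduce}. By Proposition~\ref{prop:points}(3)
  this class is $\pt$, and by (4) the functor $\Psi\Phi$ is standard.
  Hence $\Aut D(S)=\mathcal{G}$, and the image of $\rho$ is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Proposition~\ref{prop:points}, $\rho$ takes values in
  $O_\Delta(N(S))$ and its kernel consists of standard autoequivalences.
  Automorphisms act trivially, while $(L\otimes-)[m]$ acts as
  multiplication by $(-1)^m\ch(L)$. This gives the exact sequence.

  Let $S$ be balanced and let $\varphi\in O_\Delta(N(S))$. We claim that
  $\varphi(\pt)\in\Gamma\pt$. If not, Lemma~\ref{lem:reduce} and
  \eqref{eq:delta} allow us to assume that $\varphi(\pt)=(0,D,s)$, where
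  $D\in\Lambda$ equals $jA/k$ or $jB/k$ and $k\nmid j$. Then $k$ is
  prime, so $\Lambda$ contains one of $A/k$ and $B/k$, and hence both. It
  follows that $\chi(\varphi(\pt),\Delta)$ contains
  $j(A\cdot B)/k^2=jn/k\notin n\Z$. But
  $\chi(\varphi(\pt),\Delta)=\chi(\pt,\Delta)=n\Z$. This proves the
  claim.

  The index of $\Gamma$ can therefore be computed on the stabilisers of
  $\pt$. By Lemma~\ref{lem:stabiliser} it is the number of elements of
  $W$ preserving $\Lambda$. This is $4$ if $\sigma\Lambda=\Lambda$, and
  $2$ otherwise.

  In types $2$ and $4$ we have $n=k\le3$, and $\Lambda/\Lambda_0$ is a
  subspace of $\mathbb{F}_ke\oplus\mathbb{F}_kf$. It is not a coordinate
  axis, since $S$ is balanced. The other lines are spanned by $e\pm f$,
  so $\sigma\Lambda=\Lambda$.

  In the remaining types $k<n$, so $e\notin\Lambda$ by \eqref{eq:delta}.
  Suppose that $\sigma\Lambda=\Lambda$. Then $f\notin\Lambda$, which
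  excludes $k=1$ and leaves type $6$. There $A/2=\sigma(B)\in\Lambda$ and
  $B/2=f\notin\Lambda$, which is impossible as $S$ is balanced. So the
  index is $2$.

  Finally, $\Delta_0$ consists of the matrices with second row divisible
  by $n$ and second column divisible by $k$, so $\Gamma$ preserves it.
  The lattice $\Lambda_0$ always contains both or neither of $A/k$ and
  $B/k$. The argument above thus applies to $\Delta_0$ and $\Lambda_0$
  for every $S$.
\end{proof}

\section{Isogenies and bielliptic surfaces}\label{sec:isogenous}

The class of an elliptic curve on an abelian surface is primitive,
because the first homology of the curve is a direct summand of that of
the surface. We use this first to give a surface which is not balanced.

\begin{example}\label{ex:counter}
  Let $B$ have no complex multiplication, and let $\beta,\beta'$ be
  distinct points of order two. Let
  $\phi\colon B\to A=B/\langle\beta'\rangle$ be the quotient map, and
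  complete $\tau=\phi(\beta)$ to a basis $\tau,\tau'$ of $G=A[2]$. Let
  $\tau$ act on $B$ by $b\mapsto b+\beta$ and $\tau'$ by $b\mapsto-b$.
  Then $S$ has type $2$, and
  $\tS=(A\times B)/\langle(\tau,\beta)\rangle$ has Picard number three.

  The subgroup $\{(\phi(b),b)\}\subset A\times B$ contains
  $(\tau,\beta)$. Its image $C\subset\tS$ is an elliptic curve of degree
  one over $B/H$ and degree two over $A/H$. Thus
  \[
    C^2=0,\qquad C\cdot\tA=1,\qquad C\cdot\tB=\tA\cdot\tB=2 .
  \]
  The classes $\tA$ and $C$ span a unimodular plane. Its orthogonal
  complement has rank one and contains $Z=\tB-2\tA-2C$, with $Z^2=-8$.
  Since $\tB$ is primitive, $Z$ is not divisible by $2$, so $Z$ generates
  the complement. Hence $\tA$, $\tB$ and $C$ generate $\Num(\tS)$. By
  \eqref{eq:push} we have $\pi_*C=A+B/2$. Therefore
  $\Lambda=\Z A+\Z(B/2)$, and $S$ is not balanced.
\end{example}

\begin{remark}
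  The proof of \cite[Lemma 3.3]{Potter} excludes $B/k$ from $\Lambda$ by
  assuming that a divisor has square zero if its pushforward does. In the
  example, $C-\tA$ has square $-2$ and pushes forward to $B/2$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:unbalanced}]
  If $k=1$, then $\Lambda$ contains both $A/k$ and $B/k$. Suppose that
  $k>1$ and that $A$ and $B$ are not isogenous. Then $\Num(\tS)$ has rank
  two, so $\pi_*$ is injective on it. As $\tA$ and $\tB$ are primitive,
  $\Lambda$ contains neither class. In both cases $S$ is balanced.

  Now let $S$ be any surface which is not balanced, such as that of
  Example~\ref{ex:counter}. By \eqref{eq:delta} we have
  $\Lambda=\Z ae+\Z bf$, where $(a,b)=(n,1)$ if $B/k\in\Lambda$ and
  $(a,b)=(n/k,k)$ if $A/k\in\Lambda$. Put $R_m=\Z\oplus m\Z$, whose
  stabiliser in $\SL_2(\Z)$ is $\Gamma_0(m)$. Since $ab=n$, we have
  $\Delta=R_a\otimes R_b$, where $u\otimes w$ is the matrix $uw^t$. The
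  two factors can be recovered from $\Delta$ as the spans of the columns
  and of the rows of its elements. Hence the stabiliser of $\Delta$ in
  $\Gamma_{1,1}$ is $\Gamma_{a,b}$. For the same reason, $\Gamma_{1,1}$
  moves $\sigma\Delta=R_b\otimes R_a$ to $\Delta$ if and only if $a=b$.

  The group $\Gamma_{1,1}$ is transitive on primitive isotropic classes.
  By Lemma~\ref{lem:stabiliser}, every isometry is therefore uniquely
  $\gamma\psi$ with $\gamma\in\Gamma_{1,1}$ and $\psi\in W$. Since
  $\iota\Delta=\Delta$, we conclude that
  \[
    [O_\Delta(N(S)):\Gamma]
    =\varepsilon\,[\Gamma_0(a):\Gamma_0(n)]\,[\Gamma_0(b):\Gamma_0(k)],
  \]
  where $\varepsilon=4$ if $a=b$ and $\varepsilon=2$ otherwise. For
  $m=2,3,4$ the index of $\Gamma_0(m)$ in $\SL_2(\Z)$ is $3,4,6$
  respectively. The result is $6$ in type $2$ and $8$ in type $4$. In
  type $6$ it is $6$ if $B/2\in\Lambda$, and $8$ if $A/2\in\Lambda$.
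\end{proof}

\end{document}
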